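\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathsf P}
\def\R{\mathbb{R}}
\def\Zh{\mathbb{Z}_h}
\def\one{\mathbf{1}}
\def\hs{\hat{\sigma}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Markov chain approximations of L\'evy densities]
{Sharp rates for Markov chain approximations of L\'evy densities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c, Vidmar and Jacka found the rate at which the normalised transition
probabilities of a Markov chain on $h\mathbb{Z}^d$ approach the transition density of a
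L\'evy process, and showed that it is sharp for $d=1$. We give a short, self-contained proof
of their univariate and multivariate theorems. The upper bounds, in all dimensions and for
all levels of jump activity, come from one identity for the difference of the characteristic
exponents. Sharpness is proved in all cases at once, by averaging the error against the
Fej\'er kernel.
\end{abstract}

\maketitle

\section{Introduction}

If the derivatives in the generator of a L\'evy process $X$ are replaced by difference
quotients, and the jumps are rounded to a lattice of mesh $h$, the result generates a
continuous-time Markov chain $X^h$. The law of this chain can be computed, so one wants to
know how well it reproduces the density of $X$.

\subsection{Statement of the problem and of the method}
Let $\Delta_s(h)$ be the largest difference, over the lattice, between the density of $X_s$
and the normalised mass function of $X^h_s$. Suppose that $X$ is real-valued, with L\'evy
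measure $\lambda$, and that it has a Gaussian part or satisfies Orey's condition. The main
theorem of Mijatovi\'c, Vidmar and Jacka \cite{MVJ} says that $\Delta_s(h)$ is $O(h^2)$ if
there are no jumps, $O(h)$ if the jump part has finite variation, and
$O(h\int_{h/2<|x|\le1}|x|\,d\lambda)$ otherwise, and that none of these orders can be
improved. We reprove this theorem and its multivariate companion in full
(Theorems~\ref{thm:uni} and~\ref{thm:multi}). Two things make the proof short.

For the upper bounds, we write the jump part of the chain as an integral against $\lambda$
itself, and treat a one-sided difference as a central difference plus extra diffusion. There
is then a single scheme, and a single formula \eqref{eq:identity} for the error in the
characteristic exponent. Its terms are bounded by Taylor's theorem.

For sharpness, we bound from below an \emph{average} of the error over the lattice. The error
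at a given point is an integral over all frequencies, and its sign is hard to determine. An
average with Fej\'er weights involves only the frequencies $|p|\le1$. For these, moving
symmetric jumps of size at most $1/2$ towards the origin can only increase the characteristic
function, so nothing cancels.

\subsection{Related literature}
The closest earlier work is \cite{MVJ}, which we cite with the numbering of its arXiv version;
see also the thesis \cite{vidmar}. We know of no later simplification of its proof. Brownian
motion with drift was treated earlier in \cite{mijatovic}. Markov chain approximations of
L\'evy densities are also studied in \cite{mina}, and weak convergence of such chains to more
general jump processes in \cite{MSS}.

The scheme and the theorems are due to \cite{MVJ}, as is the plan of comparing exponents and
then inverting the Fourier transform. Lemma~\ref{lem:decay} is a condensed form of
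\cite[Proposition~4.1]{MVJ}, whose idea goes back to Orey \cite{orey}. The inequality that
starts the proof of Proposition~\ref{prop:upper} is used in the same way in
\cite[Proposition~4.2]{MVJ}. Placing atoms at $\pm3^{-k}/2$ and taking $h=3^{-n}$ is also an
idea of that paper. The interpretation of one-sided differences as added diffusion is standard
in numerical analysis \cite[Chapter~10]{leveque}, and smoothing with the Fej\'er kernel is
classical in probability \cite[Section~XVI.3]{feller}.

The savings over \cite{MVJ} are these. Proposition~\ref{prop:exponent} replaces the
trigonometric Lemmas~3.6 and~3.7 of that paper and its Proposition~3.10, which treats three
kinds of L\'evy measure under two schemes. The leading constants and the sharpness are obtained
there by means of a frequency cut-off $K(h)$, chosen according to the case; we need none.
Finally, Propositions~4.5 and~4.6 there analyse six examples. Two of these require numerical
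estimates of oscillatory integrals, and a third requires the positivity of a lacunary sine
series (Lemma~4.7). Proposition~\ref{prop:lower} replaces all six, and holds at every time
$s>0$ and for all admissible masses of the atoms. Unlike those examples, it does not identify
a point at which the error is large; the theorem, which concerns $\Delta_s(h)$, does not ask
for one.

\medskip
Section~\ref{sec:def} defines the chain and states the theorems. Section~\ref{sec:exp}
represents the error as a Fourier integral and compares the exponents. Section~\ref{sec:rates}
proves the upper and lower bounds. No result of \cite{MVJ} is assumed.

\section{Definitions, notation and results}\label{sec:def}

\subsection{Setting}
Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\lambda$. As in \cite{MVJ}, the
coordinates are such that the diffusion matrix is
$\mathrm{diag}(\sigma_1^2,\dots,\sigma_d^2)$, and we set $V:=0$ if $\lambda$ is finite and
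$V:=1$ if not. With $B:=[-V,V]^d$, the characteristic function of $X_s$ is $e^{s\Psi}$, where
\begin{equation}\label{eq:Psi}
\Psi(p)=-\frac12\sum_j\sigma_j^2p_j^2+i\ip{\mu}{p}
+\int\bigl(e^{i\ip px}-1-i\ip px\one_B(x)\bigr)\,d\lambda(x).
\end{equation}
Put $\sigma^2:=\sum_j\sigma_j^2$, $\hs:=\min_j\sigma_j^2$ and, for $0\le\delta\le1$,
\[
\kappa(\delta):=\int_{[-1,1]^d\setminus[-\delta,\delta]^d}|x|\,d\lambda,\qquad
\chi(\delta):=\int_{[-\delta,\delta]^d}\sum_{j<k}|x_jx_k|\,d\lambda .
\]
For $\delta>0$ let $\zeta(\delta):=\delta\kappa(\delta)$. Since
$\zeta(\delta)\le\int_{[-1,1]^d}(\delta|x|)\wedge|x|^2\,d\lambda$, dominated convergence gives
$\zeta(\delta)\to0$ as $\delta\downarrow0$. It also gives $\chi(\delta)\to0$.

Let $0<h\le1$ and $\Zh:=h\mathbb{Z}$. All asymptotic notation refers to $h\downarrow0$, and
dependence on $h$ is often suppressed. For $x\in\R^d$, let $\bar x\in\Zh^d$ be obtained by
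rounding each coordinate to the nearest point of $\Zh$, \emph{with ties broken towards zero}.
Then $\bar x=0$ exactly on $A:=[-h/2,h/2]^d$, and
\begin{equation}\label{eq:round}
|\bar x-x|\le r\wedge|x|,\qquad\text{where } r:=\sqrt d\,h/2 .
\end{equation}
Set $c_j:=\int_{A\cap B}x_j^2\,d\lambda$ and $m:=\mu-\int_B\bar x\,d\lambda$. The chain $X^h$
starts at $0$ and has generator
\begin{align*}
L^hf(y)={}&\sum_j\Bigl(\frac{\sigma_j^2+c_j}{2}\cdot\frac{f(y+he_j)+f(y-he_j)-2f(y)}{h^2}
+m_j\nabla_jf(y)\Bigr)\\
&+\int\bigl(f(y+\bar x)-f(y)\bigr)\,d\lambda(x),\qquad y\in\Zh^d .
\end{align*}
Here $\nabla_j$ is a difference quotient of step $h$ along the $j$th basis vector $e_j$. It is
central if $\sigma_j^2>0$. If $\sigma_j^2=0$, it is forward when $m_j\ge0$ and backward when
$m_j<0$. This is the multivariate scheme of \cite{MVJ}, whose cells $A^h_y$ are the sets
$\{x:\bar x=y\}$. For $d=1$ it is their scheme~1 if $\sigma^2>0$ and their scheme~2 if
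$\sigma^2=0$.

The forward and backward quotients equal the central one plus and minus, respectively, $h/2$
times the second difference quotient. Hence, with
\[
v_j:=h|m_j|\one_{\{\sigma_j^2=0\}},\qquad a_j:=\sigma_j^2+c_j+v_j,
\]
the sum over $j$ in $L^h$ assigns the rates $(a_j\pm hm_j)/(2h^2)$ to the steps $\pm he_j$.
As $|\bar x|\le2|x|\one_{A^c}(x)$ and $c_j\to0$, we have
\begin{equation}\label{eq:m}
h|m|\le h|\mu|+4\zeta(h/2)\to0,\qquad a_j\to\sigma_j^2 .
\end{equation}
So these rates are nonnegative for small $h$ (for all $h$, if $\sigma_j^2=0$), and we consider
only such $h$. Then $X^h$ is a compound Poisson process with characteristic exponent
\begin{equation}\label{eq:Psih}
\Psi^h(p)=\sum_j\Bigl(a_j\frac{\cos hp_j-1}{h^2}+im_j\frac{\sin hp_j}{h}\Bigr)
+\int\bigl(e^{i\ip p{\bar x}}-1\bigr)\,d\lambda(x).
\end{equation}

\subsection{Statement of results}
Under either of the assumptions below, $X_s$ has a continuous density $\rho_s$ for $s>0$ (see
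Subsection~\ref{sub:inversion}). Both processes are homogeneous in space and time, so the
uniform distance between their transition kernels over a time interval of length $s$ is
\[
\Delta_s(h):=\sup_{y\in\Zh^d}|E^h_s(y)|,\qquad\text{where }
E^h_s(y):=h^{-d}\,\PP(X^h_s=y)-\rho_s(y).
\]

\subsubsection{Univariate case} Let $d=1$.

\begin{assumption}\label{ass:uni}
We have $\sigma^2>0$, or else
$\liminf_{\delta\downarrow0}\delta^{\epsilon-2}\int_{[-\delta,\delta]}x^2\,d\lambda>0$ for
some $\epsilon\in(0,2)$ (Orey's condition).
\end{assumption}

Orey's condition forces $\lambda(\R)=\infty$, since for finite $\lambda$ the integral is
$O(\delta^2)$. This accounts for the two crosses in the next table.

\begin{theorem}[{\cite[Theorem~2.4]{MVJ}}]\label{thm:uni}
Let Assumption~\ref{ass:uni} hold and let $s>0$. Then $\Delta_s(h)=O(g(h))$, with $g(h)$ as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
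\begin{tabular}{|c|c|c|c|c|}\hline
 & $\lambda(\R)=0$ & $0<\lambda(\R)<\infty$ & $\kappa(0)<\infty=\lambda(\R)$
 & $\kappa(0)=\infty$\\\hline
$\sigma^2>0$ & $h^2$ & $h$ & $h$ & $h\kappa(h/2)$\\\hline
$\sigma^2=0$ & $\times$ & $\times$ & $h$ & $h\kappa(h/2)$\\\hline
\end{tabular}
\end{center}
Each of the six classes contains a process that satisfies Assumption~\ref{ass:uni} and has
$\limsup_{h\downarrow0}\Delta_s(h)/g(h)>0$ for every $s>0$.
\end{theorem}

\subsubsection{Multivariate case} Let $d\ge1$ and $\Pi_h:=[-\pi/h,\pi/h]^d$. The following is
\cite[Assumption~2.5]{MVJ}, written in terms of exponents.

\begin{assumption}\label{ass:multi}
For some $P,C,\epsilon>0$ we have $\Re\Psi(p)\le-C|p|^\epsilon$ on $\R^d\setminus(-P,P)^d$
and, for all small $h$, $\Re\Psi^h(p)\le-C|p|^\epsilon$ on $\Pi_h\setminus(-P,P)^d$.
\end{assumption}

\begin{theorem}[{\cite[Theorem~2.7]{MVJ}}]\label{thm:multi}
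Let Assumption~\ref{ass:multi} hold and let $s>0$. Then
$\Delta_s(h)=O\bigl(h\vee(\zeta+\chi)(h/2)\bigr)$. If $\hs>0$, put
$N_k:=s\,(s\hs)^{-(d+k)/2}$. Then, with $D_d$ depending only on $d$:
\begin{enumerate}
\item $\limsup_{h\downarrow0}\Delta_s(h)/h^2\le D_d\,(|\mu|N_3+\sigma^2N_4)$ if $\lambda=0$;
\item $\limsup_{h\downarrow0}\Delta_s(h)/h\le D_d\,\lambda(\R^d)N_1$ if
$0<\lambda(\R^d)<\infty$;
\item $\limsup_{h\downarrow0}\Delta_s(h)/h\le
D_d\,\bigl(\lambda(\R^d\setminus[-1,1]^d)N_1+\kappa(0)N_2\bigr)$ if
$\kappa(0)<\infty=\lambda(\R^d)$;
\item $\limsup_{h\downarrow0}\Delta_s(h)/(\zeta+\chi)(h/2)\le D_d\,N_2$ if $\kappa(0)=\infty$.
\end{enumerate}
\end{theorem}

\section{Transition kernels and characteristic exponents}\label{sec:exp}

\subsection{Integral representation of the error}\label{sub:inversion}

\begin{lemma}\label{lem:decay}
Assumption~\ref{ass:multi} holds if $\hs>0$. For $d=1$ it follows from
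Assumption~\ref{ass:uni}.
\end{lemma}

\begin{proof}
We have $1-\cos u\ge u^2/5$ for $|u|\le\pi$, and $|\ip p{\bar x}|\le2$ for $|x|\le1/|p|$. So
\eqref{eq:Psih} gives, for $0\ne p\in\Pi_h$,
\[
-5\,\Re\Psi^h(p)\ge\sum_ja_jp_j^2+\int_{|x|\le1/|p|}\ip p{\bar x}^2\,d\lambda .
\]
The right side is at least $\hs|p|^2$. Suppose instead that $d=1$ and Orey's condition holds.
Then $V=1$, so $a_1\ge\int_Ax^2\,d\lambda$. Off $A$ we have $|x|\le|\bar x|+h/2\le2|\bar x|$.
The right side is therefore at least $\frac14p^2\int_{|x|\le1/|p|}x^2\,d\lambda$. This does
not depend on $h$, and it exceeds a positive multiple of $|p|^\epsilon$ for large $|p|$. The
same cosine inequality, applied in \eqref{eq:Psi}, gives both lower bounds for
$-5\,\Re\Psi(p)$ at every $p\neq0$.
\end{proof}

Now let Assumption~\ref{ass:multi} hold and fix $s>0$. Let $G(p)$ equal $1$ on $(-P,P)^d$ and
$e^{-sC|p|^\epsilon}$ elsewhere. Then $\int|p|^kG(p)\,dp<\infty$ for all $k\ge0$, and for
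small $h$
\begin{equation}\label{eq:G}
|e^{s\Psi}|\le G\ \text{ on }\R^d,\qquad |e^{s\Psi^h}|\le G\ \text{ on }\Pi_h .
\end{equation}
By Fourier inversion, $X_s$ has the continuous density
$\rho_s(y)=(2\pi)^{-d}\int e^{-i\ip py}e^{s\Psi(p)}\,dp$. Off $\Pi_h$ we have $h|p|\ge1$, so
that region contributes at most $h^3\int|p|^3G(p)\,dp$ to this expression. For the chain,
integrating the series $e^{s\Psi^h(p)}=\sum_z\PP(X^h_s=z)e^{i\ip pz}$ against $e^{-i\ip py}$
over $\Pi_h$ gives $(2\pi/h)^d\,\PP(X^h_s=y)$. Thus, uniformly in $y\in\Zh^d$,
\begin{equation}\label{eq:error}
E^h_s(y)=\frac1{(2\pi)^d}\int_{\Pi_h}e^{-i\ip py}
\bigl(e^{s\Psi^h(p)}-e^{s\Psi(p)}\bigr)\,dp+O(h^3).
\end{equation}

\subsection{Comparison of the exponents}
Put $\theta(u):=\cos u-1+u^2/2$. Subtract \eqref{eq:Psi} from \eqref{eq:Psih} and insert the
definitions of $a_j$, $c_j$ and $m$. The result is
\begin{equation}\label{eq:identity}
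\Psi^h(p)-\Psi(p)=\sum_j\Bigl(a_j\frac{\theta(hp_j)}{h^2}
+im_j\frac{\sin hp_j-hp_j}{h}-\frac{v_jp_j^2}{2}\Bigr)+\int R_p\,d\lambda,
\end{equation}
where
\[
R_p(x):=e^{i\ip p{\bar x}}-e^{i\ip px}-i\ip p{\bar x-x}\one_B(x)
-\frac12\sum_jp_j^2x_j^2\,\one_{A\cap B}(x).
\]

\begin{proposition}\label{prop:exponent}
For all $p\in\R^d$ we have $|\Psi^h(p)-\Psi(p)|\le\sum_{k=1}^4\beta_k|p|^k$, where
\begin{align*}
\beta_1&:=r\lambda(B^c), &
\beta_2&:=V\bigl(\tfrac32\sqrt d\,\zeta(h/2)+\chi(h/2)\bigr)+\tfrac12\max_jv_j,\\
\beta_3&:=\tfrac16\Bigl(h^2|m|+r\sum_jc_j\Bigr), &
\beta_4&:=\tfrac1{24}h^2\max_ja_j .
\end{align*}
Moreover $\beta_1=O(h)$, $\beta_2=O\bigl(h\vee(\zeta+\chi)(h/2)\bigr)$ and
$\beta_3+\beta_4=o(h)$.
\end{proposition}

\begin{proof}
Since $|\theta(u)|\le u^4/24$ and $|\sin u-u|\le|u|^3/6$, the sum in \eqref{eq:identity} has
modulus at most $\beta_4|p|^4+\frac16h^2|m||p|^3+\frac12(\max_jv_j)|p|^2$. To bound $R_p$,
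write $u=\ip px$ and $\bar u=\ip p{\bar x}$, and use \eqref{eq:round}.
\begin{enumerate}
\item[(a)] On $B^c$ we have $|R_p|\le|\bar u-u|\le r|p|$.
\item[(b)] On $B\setminus A$ we have $R_p=i\int_u^{\bar u}(e^{it}-1)\,dt$. As
$|e^{it}-1|\le|t|$,
\[
|R_p|\le|\bar u-u|\bigl(|u|+\tfrac12|\bar u-u|\bigr)\le\tfrac32r|x||p|^2 .
\]
\item[(c)] On $A\cap B$ we have $\bar u=0$ and $|x|\le r$, so
\[
|R_p|=\Bigl|\bigl(1+iu-\tfrac12u^2-e^{iu}\bigr)+\sum_{j<k}p_jp_kx_jx_k\Bigr|
\le\tfrac16r|x|^2|p|^3+|p|^2\sum_{j<k}|x_jx_k| .
\]
\end{enumerate}
Integrating against $\lambda$ gives the inequality; note that $\lambda(B)=0$ if $V=0$. The
orders of the $\beta_k$ follow from \eqref{eq:m} and $c_j\to0$.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Let Assumption~\ref{ass:multi} hold, let $s>0$, and put
$M_k:=s(2\pi)^{-d}\int|p|^k|e^{s\Psi(p)}|\,dp$. Then
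\[
\Delta_s(h)\le\sum_{k=1}^4\bigl(M_k+o(1)\bigr)\beta_k+O(h^3).
\]
\end{proposition}

\begin{proof}
Integrating the exponential along the segment from $w$ to $z$ shows that
$|e^z-e^w|\le|z-w|\,(|e^z|\vee|e^w|)$. So \eqref{eq:error} and
Proposition~\ref{prop:exponent} give
\[
\Delta_s(h)\le\sum_{k=1}^4\beta_k\,\frac{s}{(2\pi)^d}\int_{\Pi_h}|p|^k
\bigl(|e^{s\Psi^h(p)}|\vee|e^{s\Psi(p)}|\bigr)\,dp+O(h^3).
\]
All the $\beta_k$ tend to $0$, so $\Psi^h\to\Psi$ pointwise. By \eqref{eq:G} and dominated
convergence, the coefficient of $\beta_k$ tends to $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The first claim is immediate from Propositions~\ref{prop:exponent} and~\ref{prop:upper}. Let
$\hs>0$. Then every $v_j$ vanishes. Also $|e^{s\Psi(p)}|\le e^{-s\hs|p|^2/2}$, so by scaling
$M_k/N_k$ is bounded in terms of $d$ alone for $1\le k\le4$. It remains to read off the
$\beta_k$, recalling that $\beta_3+\beta_4=o(h)$.
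\begin{enumerate}
\item Here $\beta_1=\beta_2=0$, $\beta_3=h^2|\mu|/6$ and $\beta_4\le h^2\sigma^2/24$.
\item Here $\beta_1=r\lambda(\R^d)$ and $\beta_2=0$.
\item Here $\beta_1=r\lambda(\R^d\setminus[-1,1]^d)$ and $\beta_2\le\frac32r\kappa(0)+o(h)$,
because $\chi(h/2)\le d\cdot r\int_A|x|\,d\lambda=o(h)$.
\item Here $\beta_2\le\frac32\sqrt d\,(\zeta+\chi)(h/2)$. The other terms are $O(h)$, and
$h=o(\zeta(h/2))$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The explicit univariate constants of \cite[Proposition~4.5]{MVJ} can be read off in the same
way. For $d=1$ and $\tau:=s\sigma^2>0$, the Gaussian moments give
\[
M_1\le\frac{s}{\pi\tau},\qquad M_2\le\frac{s}{\sqrt{2\pi\tau^3}},\qquad
M_3\le\frac{2s}{\pi\tau^2},\qquad M_4\le\frac{3s}{\sqrt{2\pi\tau^5}} .
\]
If in (b) we bound $|\bar u-u|$ by $r|p|$ both times, then $\beta_2$ is replaced by
$V\zeta(h/2)+\frac18h^2\lambda(B\setminus A)$. When $\kappa(0)<\infty$ the last term is
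$o(h)$, since $h\lambda(B\setminus A)\le\int_Bh\wedge2|x|\,d\lambda\to0$.
\end{remark}

\subsection{Sharpness}
Let $d=1$ and $x_k:=3^{-k}/2$ for $k\ge0$.

\begin{proposition}\label{prop:lower}
Let $X$ satisfy Assumption~\ref{ass:uni}, with $\mu=0$ and L\'evy measure
$\lambda=\sum_{k\ge0}w_k(\delta_{x_k}+\delta_{-x_k})$, where $w_k\ge0$. For every $s>0$ there
is $b>0$ such that, for $h=3^{-n}$ and all large $n$,
\[
\Delta_s(h)\ge b\,\eta(h),\qquad\text{where }\eta(h):=\sigma^2h^2+h\kappa(h/2).
\]
\end{proposition}

\begin{proof}
We first compare the exponents for $|p|\le1$. By symmetry $m=v_1=0$ and both exponents are
real, so \eqref{eq:identity} becomes
\[
\Psi^h(p)-\Psi(p)=\sigma^2\frac{\theta(hp)}{h^2}
+\int_{A\cap B}\Bigl(x^2\frac{\theta(hp)}{h^2}-\theta(px)\Bigr)d\lambda
+\int_{(A\cap B)^c}(\cos p\bar x-\cos px)\,d\lambda .
\]
For $|u|\le1$ we have $u^4/25\le u^4/24-u^6/720\le\theta(u)\le u^4/24$. Hence the first term
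is at least $\sigma^2h^2p^4/25$. The first integrand is nonnegative, because $x^2\le h^2/4$ on
$A$. The second integrand is nonnegative on $A$, where $\bar x=0$. An atom $x$ outside $A$ is
an odd multiple of $h/2$, so it is rounded towards zero: $|\bar x|=|x|-h/2\ge|x|/2$. For such
$x$, since $\sin t\ge t/2$ on $[0,1]$,
\[
\cos p\bar x-\cos px=\int_{|p\bar x|}^{|px|}\sin t\,dt
\ge\frac{|p|h}{2}\cdot\frac{|p\bar x|}{2}\ge\frac{p^2h|x|}{8}.
\]
Adding these contributions, we obtain
\begin{equation}\label{eq:positive}
\Psi^h(p)-\Psi(p)\ge\eta(h)\,p^4/25\qquad\text{for }|p|\le1 .
\end{equation}

Next we average the error. The Fourier coefficients of $(1-|p|)^+$ on $\Pi_h$ are
\[
q_y:=\frac h{2\pi}\int_{-1}^1(1-|p|)e^{ipy}\,dp
=\frac h{2\pi}\Bigl(\frac{\sin(y/2)}{y/2}\Bigr)^2,\qquad y\in\Zh,
\]
with $q_0=h/(2\pi)$. They are nonnegative and summable. Therefore
$\sum_yq_ye^{-ipy}=(1-|p|)^+$ uniformly on $\Pi_h$, and $p=0$ gives $\sum_yq_y=1$. Average
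\eqref{eq:error} with these weights, then use $e^z-e^w\ge e^w(z-w)$ for real $z,w$, together
with \eqref{eq:positive}:
\begin{align*}
\Delta_s(h)\ge\sum_yq_yE^h_s(y)
&=\frac1{2\pi}\int_{-1}^1(1-|p|)\bigl(e^{s\Psi^h(p)}-e^{s\Psi(p)}\bigr)\,dp+O(h^3)\\
&\ge\frac{s\,\eta(h)}{50\pi}\int_{-1}^1(1-|p|)\,p^4e^{s\Psi(p)}\,dp+O(h^3).
\end{align*}
The last integral is positive and does not depend on $h$. Finally $h^3=o(\eta(h))$, because
$\sigma^2>0$ or $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
By Lemma~\ref{lem:decay}, Theorem~\ref{thm:multi} applies with $d=1$, where $\chi=0$. It gives
$\Delta_s(h)=O(h\vee h\kappa(h/2))$ in general and $\Delta_s(h)=O(h^2)$ when $\lambda=0$.
These are the orders in the table.

For sharpness, apply Proposition~\ref{prop:lower}. In the first column take $\sigma^2=1$ and
all $w_k=0$. In the second take $\sigma^2=1$, $w_0=1$ and $w_k=0$ for $k\ge1$. In the last two
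take any $\sigma^2\ge0$ and $w_k=x_k^{-\alpha}$, with $\alpha\in(0,1)$ and $\alpha\in[1,2)$
respectively. These weights define an infinite L\'evy measure, and
$\kappa(0)=2\sum_kx_k^{1-\alpha}$ is finite exactly when $\alpha<1$. Orey's condition holds
with $\epsilon=\alpha$: for $\delta\le1/2$ some $x_k$ lies in $(\delta/3,\delta]$, and this
atom alone contributes at least $(\delta/3)^{2-\alpha}$ to
$\int_{[-\delta,\delta]}x^2\,d\lambda$. In each case
$\liminf_{h\downarrow0}\eta(h)/g(h)>0$, which completes the proof.
\end{proof}

\end{document}
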